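\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[An inverse theorem independent of the degree]{An inverse theorem for locally polynomial maps with bounds independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
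Let $\phi$ be a map from a finite abelian group to an abelian group. Suppose that, with probability $\varepsilon$, it is a polynomial of degree at most $s$ on the coset spanned by $s+m+1$ random points. We show that if $m\to\infty$ and $\log(1/\varepsilon)=o(m^2)$, then $\phi$ agrees with a single polynomial of degree at most $s$ on almost all of a coset of density $\gg\varepsilon^{(1+o(1))/m}$. The exponent is optimal, and no constant depends on the degree or on either group. The main ingredient is a finite de Finetti theorem for the affine group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The inverse theory of the uniformity norms, which began with Gowers's work on Szemer\'edi's theorem~\cite{Gowers}, rests on the following problem. Let $G$ and $G'$ be abelian groups, with $G$ finite, and put $\partial_h\phi(x):=\phi(x)-\phi(x+h)$ for $\phi:G\to G'$. Polynomials of degree at most $s$ are the solutions of
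\begin{equation}\label{eq:cube}
\partial_{h_1}\cdots\partial_{h_{s+1}}\phi(x)=0.
\end{equation}
If $\phi$ looks like a polynomial on an $\varepsilon$-proportion of small configurations, must it agree with one polynomial on a large set?

When the configurations are the cubes in~\eqref{eq:cube} and $G=\F_p^n$, a great deal is now known about this question and the related inverse problem for the $U^k$-norms. Qualitative inverse theorems are due to Bergelson, Tao, and Ziegler~\cite{BTZ,TZ}, and were extended to groups of bounded exponent by Jamneshan, Shalom, and Tao~\cite{JST}. Gowers, Green, Manners, and Tao~\cite{GGMT1,GGMT2} obtained polynomial bounds for $s=1$. Peluse~\cite{Peluse} gave a short quantitative treatment of $s=2$ and of the $U^4$-norm, and Green and Peluse~\cite{GP} then proved polynomial bounds for that norm. Mili\'cevi\'c~\cite{Mil} has proved quasipolynomial bounds for every $U^k$-norm with $k\leq p$. In these results the degree and the exponent of the group are fixed.

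Bounds that are uniform in the degree are known over finite fields when $\varepsilon$ is close to $1$. They come from the optimal testing theorem of Bhattacharyya, Kopparty, Schoenebeck, Sudan, and Zuckerman~\cite{BKSSZ} and its extensions~\cite{HSS,KM}, in which the configurations are affine subspaces.

In this paper we prove an inverse theorem for affine subspaces that allows $\varepsilon$ to be very small and is uniform in the degree, the domain, and the target. For $\bx=(x_0,\dots,x_T)\in G^{T+1}$, write $\langle\bx\rangle$ for the smallest coset containing $x_0,\dots,x_T$. A map is a \emph{polynomial of degree at most $s$ on a coset $W$} if~\eqref{eq:cube} holds for all $x\in W$ and $h_1,\dots,h_{s+1}\in W-W$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $0<\gamma\leq1$, let $s\geq0$ and $m\geq200/\gamma$ be integers, and let $\exp(-c\gamma^3m^2)\leq\varepsilon\leq1$. Let $A$ be a nonempty subset of a finite abelian group $G$, and let $\phi$ be a map from $A$ to an abelian group $G'$. Suppose that there are at least $\varepsilon|A|^{s+m+1}$ tuples $\bx\in A^{s+m+1}$ such that $\langle\bx\rangle\subset A$ and $\phi$ is a polynomial of degree at most $s$ on $\langle\bx\rangle$.

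Then there are a coset $W\subset G$ with
\[
|W|\geq\tfrac14\,\varepsilon^{(1+\gamma)/m}|A|
\]
and a polynomial $P:W\to G'$ of degree at most $s$ such that $x\in A$ and $\phi(x)=P(x)$ for all but a $2^{-s-\gamma m/10}$-proportion of $x\in W$.
\end{theorem}

Thus $O(\sqrt{\log(2/\varepsilon)})$ extra dimensions buy an inverse theorem with better than polynomial bounds in every degree and every characteristic. The theorem includes vector-valued maps and nonclassical polynomials. Its conclusion is of Bogolyubov type, in that the set of agreement almost fills a coset. We show in Section~\ref{sec:finish} that $1+\gamma$ cannot be replaced by a number less than $1$, and that for $s\leq m$ the conclusion can fail when $\varepsilon=\exp(-O(m^2))$.

Theorem~\ref{thm:main} does not prove the polynomial inverse conjecture for the Gowers norms. That conjecture concerns cubes, which over $\F_2$ correspond to $m=1$, and our hypothesis is much stronger than the hypothesis on cubes. The method does give information about Gowers norms of growing order. For example, the case $s=0$ says that if $k\geq200$ and $A\subset\F_2^n$ contains at least $\varepsilon|A|^{k+1}$ cubes of dimension $k$, where $\varepsilon\geq e^{-ck^2}$, then $A$ contains all but a $2^{-k/10}$-proportion of an affine subspace of size at least $\varepsilon^{2/k}|A|/4$. We will also prove the following statement, in which $\Delta_hf(x):=f(x)\overline{f(x+h)}$ and
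\[
\|f\|_{U^k(W)}^{2^k}:=\E_{x\in W}\E_{h_1,\dots,h_k\in W-W}\Delta_{h_1}\cdots\Delta_{h_k}f(x).
\]

\begin{theorem}\label{thm:norm}
There is an absolute constant $C$ with the following property. Let $s\geq1$, $0<\alpha,\varepsilon\leq1$, and $m\geq C\alpha^{-1}\sqrt{\log(2/\varepsilon)}$. Let $f$ be a $1$-bounded function on a finite abelian group $G$, and suppose that $\|f\|_{U^{s+1}(\langle\bx\rangle)}^{2^{s+1}}\geq\alpha$ for at least an $\varepsilon$-proportion of $\bx\in G^{s+m+1}$. Then $\|f\|_{U^{s+1}(W)}^{2^{s+1}}\geq\alpha/2$ for some coset $W$ with $|W|\geq\frac14\varepsilon^{C/(\alpha m)}|G|$.
\end{theorem}

The closest earlier work is that of Kaufman and Minzer~\cite{KM}, who derived optimal testing theorems from the small-set expansion theory of Khot, Minzer, and Safra~\cite{KMS}. Over a fixed finite field, it is likely that a form of our Corollary~\ref{cor:hereditary} with an unspecified exponent could be extracted from the global hypercontractivity of Ellis, Kindler, and Lifshitz~\cite{EKL}. We use neither these theories nor any earlier inverse theorem. The only inputs are Parseval's identity and the basic properties of entropy.

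\subsection*{Asymptotic notation}
The statements $X\ll Y$, $Y\gg X$, and $X=O(Y)$ all mean $|X|\leq CY$, and every implied constant in this paper is absolute. Logarithms are natural.

\section{Preliminaries and an outline of the proof}\label{sec:prelims}

Let $\Gamma_T$ be the group of $(T+1)\times(T+1)$ integer matrices with determinant $\pm1$ and all row sums equal to $1$. It acts on $G^{T+1}$, and $\langle g\bx\rangle=\langle\bx\rangle$ for all $g\in\Gamma_T$. In the coordinates $x=x_0$ and $h_i=x_i-x_0$, an element of $\Gamma_T$ adds an integer combination of the $h_i$ to $x$ and applies a matrix in $\GL_T(\Z)$ to $(h_1,\dots,h_T)$. The group $\Gamma_T$ contains all permutations of $x_0,\dots,x_T$, and for $j<T$ it contains $\Gamma_j$, acting on $x_0,\dots,x_j$.

\begin{definition}
A random element of $G^{T+1}$ is \emph{affinely exchangeable} if its law is invariant under $\Gamma_T$.
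\end{definition}

Infinite versions of this notion over $\F_2$ were studied by Candela, Gonz\'alez-S\'anchez, and Szegedy~\cite{CGS}. The example that matters to us is a uniformly random choice among the tuples counted in Theorem~\ref{thm:main}.

We write $u_S$ for the uniform distribution on a finite set $S$, $\HH$ for Shannon entropy, and $\KL$ for Kullback--Leibler divergence. Probability distributions on a finite set will be compared in the \emph{Hellinger distance}
\[
d(\mu,\nu):=\|\sqrt\mu-\sqrt\nu\|_{\ell^2}.
\]
This distance does not increase on taking marginals, and $d(\mu,\nu)^2\leq\KL(\mu\|\nu)$. For every event $E$,
\begin{equation}\label{eq:hell}
|\mu(E)-\nu(E)|\leq d(\mu,\nu)\qquad\text{and}\qquad\big|\sqrt{\mu(E)}-\sqrt{\nu(E)}\big|\leq d(\mu,\nu).
\end{equation}
If $W\neq W'$ are cosets, then $W\cap W'$ has at most half the size of one of them, so
\begin{equation}\label{eq:sep}
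d(u_W,u_{W'})^2=2-\frac{2|W\cap W'|}{\sqrt{|W||W'|}}\geq2-\sqrt2.
\end{equation}

Most of the work goes into showing that, once a few of its points are discarded, an affinely exchangeable tuple of large entropy looks like an independent uniform sample from a large random coset. This is an analogue for $\Gamma_T$ of the finite de Finetti theorem of Diaconis and Freedman~\cite{DF}.

\begin{theorem}\label{thm:definetti}
Let $k,\ell\geq1$ and $T>k+\ell$ be integers, and let $A\subset G$. Let $\bx$ be an affinely exchangeable random element of $A^{T+1}$ with $\HH(\bx)\geq(T+1)\log|A|-t$. Set
\[
D:=\frac{t}{T-k-\ell}\qquad\text{and}\qquad I:=\frac D\ell.
\]
Then there is a random coset $W$, determined by $\bx$, with the following properties.
\begin{enumerate}
\item If $w_0,\dots,w_k$ are, conditionally on $W$, independent and uniform in $W$, then
\[
d\big(\law(W,x_0,\dots,x_k),\law(W,w_0,\dots,w_k)\big)^2\ll I.
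\]
\item For all $\lambda\geq1$ and $0<\theta\leq\frac12$,
\[
\PP\Big(|W|<\tfrac14e^{-\lambda D/(1-\theta)}|A|\Big)\leq\frac1\lambda+O\Big(\frac I\theta\Big).
\]
\end{enumerate}
\end{theorem}

The point is that the error in (1) depends on how many points are discarded, and not on how many are kept.

The proof has three steps. First, the chain rule gives an index $j\geq k$ such that $x_{j+1}$ and $x_{j+2}$ are nearly independent given $V=(x_0,\dots,x_j)$. This device is familiar from correlation rounding~\cite{RT} and from entropy proofs of de Finetti theorems~\cite{GK}. Second, the symmetry $x_{j+2}\mapsto x_{j+2}+x_{j+1}-x_0$ forces the conditional law of $x_{j+1}$ to be nearly uniform on a coset $W(V)$. These two steps occupy Section~\ref{sec:coset}.

The usual way to continue would be to study the points that come after $V$, but errors would then accumulate with each point. Instead, in Section~\ref{sec:definetti} we study $V$ itself. Replacing its last point by a uniform point of $W(V)$ hardly changes the joint law of $V$ and $W(V)$. For $\Gamma_j$-invariant functions, this one replacement has a spectral gap independent of $j$, and so the whole of $V$ is nearly uniform in $W(V)$.

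Theorem~\ref{thm:definetti} turns the hypothesis of Theorem~\ref{thm:main} into a $99\%$ hypothesis on a large coset. In Section~\ref{sec:99} we treat the $99\%$ problem, again with constants independent of the degree, and Section~\ref{sec:finish} puts the pieces together.

\section{Obtaining a coset from two nearly independent points}\label{sec:coset}

We begin with the entropy step. Conditional mutual information is denoted by $\mathbf I(\,\cdot:\cdot\mid\cdot\,)$.

\begin{lemma}\label{lem:pigeon}
Under the hypotheses of Theorem~\ref{thm:definetti}, there is an integer $j$ with $k\leq j\leq T-2$ such that, with $V:=(x_0,\dots,x_j)$,
\[
\HH(x_{j+1}\mid V)\geq\log|A|-D\qquad\text{and}\qquad\mathbf I(x_{j+1}:x_{j+2}\mid V)\leq I.
\]
\end{lemma}

\begin{proof}
Put $D_i:=\log|A|-\HH(x_i\mid x_0,\dots,x_{i-1})$. These numbers are nonnegative, and the chain rule gives $D_0+\dots+D_T\leq t$. Since $x_{j+1}$ and $x_{j+2}$ may be swapped,
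\[
D_{j+2}-D_{j+1}=\mathbf I(x_{j+1}:x_{j+2}\mid x_0,\dots,x_j)\geq0
\]
for $0\leq j\leq T-2$. Hence $D_{k+\ell+1}$ is the smallest of the last $T-k-\ell$ terms, and $D_i\leq D$ for $1\leq i\leq k+\ell+1$. The $\ell$ differences $D_{j+2}-D_{j+1}$ with $k\leq j<k+\ell$ have sum at most $D$, so one of them is at most $I$.
\end{proof}

Next we need a $99\%$ characterization of uniform measures on subgroups, of a kind that goes back to Fournier~\cite{Fournier}. For a probability distribution $\nu$ on $G$, let
\[
r_\nu(a):=d\big(\nu,\nu(\cdot-a)\big).
\]
This function is even and subadditive. Define $K(\nu)$ to be $\{a:r_\nu(a)\leq\frac12\}$ if that set is a subgroup, and to be $G$ otherwise. Then $K(\nu)$ contains every period of $\nu$, and it does not change when $\nu$ is translated.

\begin{lemma}\label{lem:subgroup}
Let $\pi$ be a probability distribution on $G^2$ that is invariant under $(a,b)\mapsto(a,a+b)$, and let $\nu$ be a probability distribution on $G$. Then
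\[
d(\nu,u_{K(\nu)})\leq60\,d(\pi,\nu\otimes\nu).
\]
\end{lemma}

\begin{proof}
Write $\delta:=d(\pi,\nu\otimes\nu)$ and $r:=r_\nu$. Hellinger distances are at most $\sqrt2$, so we may assume that $\delta\leq\frac1{40}$. The image of $\nu\otimes\nu$ under $(a,b)\mapsto(a,a+b)$ is also within $\delta$ of $\pi$, and therefore within $2\delta$ of $\nu\otimes\nu$. This says that
\begin{equation}\label{eq:periods}
\sum_{a\in G}\nu(a)r(a)^2\leq4\delta^2.
\end{equation}
In particular, $B:=\{a:r(a)\leq5\delta\}$ has $\nu(B)\geq\frac{21}{25}$.

Suppose that $r(a)\leq\frac12$. By~\eqref{eq:hell}, $\nu(a+B)\geq\frac{21}{25}-\frac12>\frac4{25}$, so $a+B$ meets $B$, and thus $r(a)\leq10\delta$. Since $20\delta\leq\frac12$, the set $\{a:r(a)\leq\frac12\}$ is closed under addition. It is therefore the subgroup $K:=K(\nu)$, and $r\leq10\delta$ on $K$.

Let $f:=\sqrt\nu$. By~\eqref{eq:periods}, $\|f-f1_K\|_{\ell^2}\leq4\delta$. Each translate of $f1_K$ by an element of $K$ is within $10\delta$ of $f1_K$. The same is true of the average of these translates, which has the form $\beta\sqrt{u_K}$ with $\beta\geq0$. Hence $\|f-\beta\sqrt{u_K}\|_{\ell^2}\leq14\delta$. Comparing norms gives $|1-\beta|\leq14\delta$, and so $d(\nu,u_K)\leq28\delta$.
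\end{proof}

\section{A de Finetti theorem for the affine group}\label{sec:definetti}

In this section we prove Theorem~\ref{thm:definetti}. The required spectral gap is supplied by the next lemma, which over a finite field reflects the familiar expansion of the Grassmann graph. For $v=(v_0,\dots,v_j)$ and $y\in G$, write $v^y:=(v_0,\dots,v_{j-1},y)$.

\begin{lemma}\label{lem:poincare}
Let $W\subset G$ be a coset, let $j\geq1$, and let $F:W^{j+1}\to\mathbf R$ be a $\Gamma_j$-invariant function with mean $\overline F$. Then
\[
\sum_{v\in W^{j+1}}\big(F(v)-\overline F\big)^2\leq\frac1{|W|}\sum_{v\in W^{j+1}}\sum_{y\in W}\big(F(v)-F(v^y)\big)^2.
\]
\end{lemma}

\begin{proof}
The action of $\Gamma_j$ commutes with translations, so we may assume that $W$ is a subgroup. Regard $F$ as a function of $x=v_0$ and $h_i=v_i-v_0$, and let $\widehat F(\xi_0,\dots,\xi_j)$ be its Fourier transform in these coordinates. Passing from $v$ to $v^y$ resamples $h_j$. By Parseval's identity, the claim is that
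\[
\sum_{\xi\neq0}|\widehat F(\xi)|^2\leq2\sum_{\xi:\ \xi_j\neq0}|\widehat F(\xi)|^2.
\]
Now $F$ is unchanged when $h_j$ is added to any one of $x,h_1,\dots,h_{j-1}$. Consequently
\[
\widehat F(\xi_0,\dots,\xi_{j-1},0)=\widehat F(\xi_0,\dots,\xi_{j-1},\xi_i)\qquad(0\leq i<j).
\]
Choosing the least $i$ with $\xi_i\neq0$ maps the nonzero frequencies with $\xi_j=0$ injectively to frequencies with $\xi_j\neq0$, and it preserves $\widehat F$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definetti}]
Take $j$ and $V$ from Lemma~\ref{lem:pigeon}, and put $Y:=x_{j+1}$ and $Z:=x_{j+2}$. Let $\mu$ be the law of $V$. When $\mu(v)>0$, let $\nu_v$ be the law of $Y$ given $V=v$, which is also the law of $Z$ given $V=v$, and set
\[
W(v):=v_0+K(\nu_v).
\]
When $\mu(v)=0$, set $W(v):=G$. The random coset in the theorem will be $W(V)$.

By affine exchangeability, each $v_i-v_0$ is a period of $\nu_v$, so $\langle v\rangle\subset W(v)$. Also $\mu(gv)=\mu(v)$ and $\nu_{gv}=\nu_v$ for $g\in\Gamma_j$. The first entry of $gv$ lies in $\langle v\rangle$, so $W(gv)=W(v)$.

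Given $V=v$, the law of $(Y-v_0,Z-v_0)$ is invariant under $(a,b)\mapsto(a,a+b)$. Its squared Hellinger distance from the product of its marginals is at most $\mathbf I(Y:Z\mid V=v)$. Applying Lemma~\ref{lem:subgroup} and averaging over $v$, we obtain
\begin{equation}\label{eq:close}
\E\,d(\nu_V,u_{W(V)})^2\ll I.
\end{equation}

We next show that the coset rarely changes when the last point of $V$ is replaced by $Y$. Let $\nu_{V,Y}$ be the law of $Z$ given $(V,Y)$. Then
\[
\E\,d(\nu_{V,Y},\nu_V)^2\leq\mathbf I(Y:Z\mid V)\leq I.
\]
Swapping $x_j$ and $Y$ preserves the law of $\bx$ and the conditional law $\nu_{V,Y}$. Hence this bound and~\eqref{eq:close} remain true with $\nu_{V^Y}$ and $W(V^Y)$ in place of $\nu_V$ and $W(V)$. The triangle inequality now gives $\E\,d(u_{W(V)},u_{W(V^Y)})^2\ll I$, and then~\eqref{eq:sep} gives
\begin{equation}\label{eq:stable}
\PP\big(W(V)\neq W(V^Y)\big)\ll I.
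\end{equation}

Define two probability distributions on pairs $(v,y)$ by
\[
\kappa(v,y):=\mu(v)u_{W(v)}(y)\qquad\text{and}\qquad\kappa'(v,y):=\kappa(v^y,v_j).
\]
By~\eqref{eq:close}, $d(\kappa,\law(V,Y))^2\ll I$. The law of $(V,Y)$ is invariant under the involution $(v,y)\mapsto(v^y,v_j)$, so the same bound holds for $\kappa'$. Let $E$ be the set of pairs with $W(v)\neq W(v^y)$. Using~\eqref{eq:stable} and the second inequality in~\eqref{eq:hell}, we conclude that
\begin{equation}\label{eq:kappa}
d(\kappa,\kappa')^2+\kappa(E)+\kappa'(E)\ll I.
\end{equation}

For each coset $W$, define
\[
F_W(v):=\sqrt{\mu(v)}\,1_{W(v)=W}.
\]
This function is $\Gamma_j$-invariant and supported on $W^{j+1}$. Let $\overline{F_W}$ be its mean on that set. If $v\in W^{j+1}$ and $y\in W$, then
\[
\frac{F_W(v)-F_W(v^y)}{\sqrt{|W|}}=\sqrt{\kappa(v,y)}\,1_{W(v)=W}-\sqrt{\kappa'(v,y)}\,1_{W(v^y)=W}.
\]
For fixed $(v,y)$, the sum over all $W$ of the square of the right-hand side equals $(\sqrt\kappa-\sqrt{\kappa'})^2$ if $(v,y)\notin E$, and equals $\kappa+\kappa'$ if $(v,y)\in E$. Lemma~\ref{lem:poincare} and~\eqref{eq:kappa} therefore give
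\begin{equation}\label{eq:variance}
\sum_W\|F_W-\overline{F_W}\|_{\ell^2(W^{j+1})}^2\ll I.
\end{equation}

Let $F_W^*$ be the nonnegative constant function on $W^{j+1}$ with the same $\ell^2$-norm as $F_W$. Comparing norms shows that $\|F_W^*-\overline{F_W}\|\leq\|F_W-\overline{F_W}\|$, so~\eqref{eq:variance} also holds with $F_W^*$ in place of $\overline{F_W}$. Now $F_W(v)^2$ is the probability that $(W(V),V)=(W,v)$, while $F_W^*(v)^2$ is the probability that $W(V)=W$ and that $j+1$ independent uniform points of this coset form the tuple $v$. Discarding the last $j-k$ points proves (1).

For (2), Lemma~\ref{lem:pigeon} says that $\E\KL(\nu_V\|u_A)\leq D$. By~\eqref{eq:hell} and~\eqref{eq:close}, $\E\,\nu_V(G\setminus W(V))\ll I$. By Markov's inequality, outside an event of probability at most $1/\lambda+O(I/\theta)$ we have both $\KL(\nu_V\|u_A)\leq\lambda D$ and $\nu_V(W(V))\geq1-\theta$. In that case, data processing for the partition of $G$ into $W(V)$ and its complement yields
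\[
\lambda D\geq(1-\theta)\log\frac1{u_A(W(V))}-\log2.
\]
Since $u_A(W(V))\leq|W(V)|/|A|$ and $\theta\leq\frac12$, this rearranges to $|W(V)|\geq\frac14e^{-\lambda D/(1-\theta)}|A|$.
\end{proof}

We will apply the theorem through the following consequence, which has nothing to do with polynomials. Call a family $\mathcal F$ of cosets \emph{hereditary} if every coset contained in a member of $\mathcal F$ is also a member.

\begin{corollary}\label{cor:hereditary}
There is an absolute constant $c>0$ with the following property. Let $0<\gamma\leq1$, $s\geq0$, $m\geq200/\gamma$, and $\exp(-c\gamma^3m^2)\leq\varepsilon\leq1$, and put $k:=s+\lceil\gamma m/10\rceil$. Let $\mathcal F$ be a hereditary family of cosets contained in a nonempty set $A\subset G$, and suppose that $\langle\bx\rangle\in\mathcal F$ for at least $\varepsilon|A|^{s+m+1}$ tuples $\bx\in A^{s+m+1}$. Then there is a coset $W$ with $|W|\geq\frac14\varepsilon^{(1+\gamma)/m}|A|$ and
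\[
\PP_{w_0,\dots,w_k\in W}\big(\langle w_0,\dots,w_k\rangle\notin\mathcal F\big)\leq\tfrac1{200}.
\]
\end{corollary}

\begin{proof}
Let $\bx$ be uniform on the tuples with $\langle\bx\rangle\in\mathcal F$. Set $\theta:=\gamma/10$, and apply Theorem~\ref{thm:definetti} with $T=s+m$, $t=\log(1/\varepsilon)$, and $\ell=\lceil\theta m\rceil$. As $\theta m\geq20$, we have $T-k-\ell=m-2\ell\geq(1-2.1\theta)m$. Thus, with $\lambda:=1/(1-\theta)$,
\[
\frac{\lambda D}{1-\theta}\leq\frac t{(1-4.1\theta)m}\leq\frac{(1+\gamma)t}m\qquad\text{and}\qquad I\leq\frac{2t}{\theta m^2}\ll c\theta^2.
\]
If $c$ is small enough, part (2) shows that $W$ has the required size with probability at least $\theta-O(c\theta)\geq\theta/2$.

Since $\mathcal F$ is hereditary, $\langle x_0,\dots,x_k\rangle$ always belongs to $\mathcal F$. By part (1) and~\eqref{eq:hell}, the probability that $\langle w_0,\dots,w_k\rangle\notin\mathcal F$ is $O(I)$. Conditionally on $W$ having the required size, this probability is $O(I/\theta)=O(c)$. When $c$ is small enough, some value of $W$ therefore has both properties.
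\end{proof}

\section{Classifying $99\%$ polynomials uniformly in the degree}\label{sec:99}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:99}
Let $W$ be a finite abelian group, $\phi:W\to G'$, $s\geq0$, and $k\geq s+20$. Let $\rho$ be the probability that $\phi$ is not a polynomial of degree at most $s$ on $\langle w_0,\dots,w_k\rangle$, where the $w_i$ are independent and uniform in $W$. If $\rho\leq\frac1{200}$, then there is a polynomial $P:W\to G'$ of degree at most $s$ with $\PP_x(\phi(x)\neq P(x))\leq3\rho\,2^{-k}$.
\end{lemma}

For classical polynomials over finite fields, statements of this kind are known~\cite{BKSSZ,HSS,KM}. We need one for arbitrary groups, so we give a proof. It follows the induction on the degree by cocycles used by Eisner and Tao~\cite{ET}. That induction normally loses a constant factor at every step, and we make the losses summable by a variance bound that comes from affine invariance. Lemmas~\ref{lem:distance} and~\ref{lem:local} are standard; compare~\cite{AKKLR,BKSSZ}.

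Throughout the section, $x=w_0$, $h_i=w_i-w_0$, and $\mathbf h=(h_1,\dots,h_k)$. The vertices $x+\omega\cdot\mathbf h$ with $\omega\in\{0,1\}^k$ lie in $\langle w_0,\dots,w_k\rangle$, and they are uniform and pairwise independent. So if $X$ counts the $\omega$ whose vertex lies in a given set of density $\delta$, the second moment method gives
\begin{equation}\label{eq:second}
\PP(X>0)\geq\frac{2^k\delta}{1+2^k\delta}.
\end{equation}

\begin{lemma}\label{lem:distance}
Let $P$ be a polynomial of degree at most $s$ on a finite coset $U$. For any $x\in U$ and $\mathbf h\in(U-U)^k$, the map $\omega\mapsto P(x+\omega\cdot\mathbf h)$ on $\{0,1\}^k$ either vanishes identically or is nonzero at $2^{k-s}$ or more points. Moreover, $P$ either vanishes identically or is nonzero on at least a $2^{-s}$-proportion of $U$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $k$. It is clear if $k=0$ or $s=0$. If the map does not depend on $\omega_k$, apply the claim for $k-1$. Otherwise $\partial_{h_k}P(x+\omega\cdot\mathbf h)$ is nonzero for at least $2^{(k-1)-(s-1)}$ of the $\omega$ with $\omega_k=0$, and $P$ is nonzero at one or both ends of each corresponding edge.

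For the second claim, fix $x$ with $P(x)\neq0$ and average the first over $\mathbf h$. This shows that the support of $P$ has density at least $2^{-s}-2^{-k}$ for every $k$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\phi$, $s$, $k$, and $\rho$ be as in Lemma~\ref{lem:99}, but with no assumption on the size of $\rho$. If $P$ is a polynomial of degree at most $s$ and $\delta:=\PP_x(\phi(x)\neq P(x))\leq2^{-s-2}$, then $\delta\leq2^{-s}\rho$.
\end{lemma}

\begin{proof}
Consider the $2^{s+1}$ vertices of the cube with base point $x$ and directions $h_1,\dots,h_{s+1}$. By pairwise independence, the probability that $\phi\neq P$ at exactly one of them is at least $2^{s+1}\delta(1-2^{s+1}\delta)\geq2^s\delta$. When this happens,~\eqref{eq:cube} fails.
\end{proof}

\begin{lemma}\label{lem:variance}
Let $E$ be an event of probability $\rho$ that depends only on $\langle w_0,\dots,w_k\rangle$, and set $\rho(h):=\PP(E\mid h_k=h)$. Then $\Var_h\rho(h)\leq\rho/(2^k-1)$.
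\end{lemma}

\begin{proof}
Every nonzero $\omega\in\{0,1\}^k$ is the last row of a matrix in $\GL_k(\Z)$, so $\E(1_E\mid\omega\cdot\mathbf h)=\rho(\omega\cdot\mathbf h)$. Two distinct nonzero vectors $\omega,\omega'\in\{0,1\}^k$ have a $2\times2$ minor equal to $\pm1$, so $\omega\cdot\mathbf h$ and $\omega'\cdot\mathbf h$ are independent. The $2^k-1$ functions $\rho(\omega\cdot\mathbf h)-\rho$ are thus the projections of $1_E$ onto mutually orthogonal subspaces. Each has squared norm $\Var_h\rho(h)$, and Bessel's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:99}]
Fix $\ell:=k-s\geq20$, and put
\[
\tau_s:=\frac1{10}-\sum_{i=1}^s2^{-(\ell+i-1)/2},
\]
so that $\tau_s>0.09>\sqrt{1/200}$. We first prove, by induction on $s$ with $\ell$ fixed, that if $\sqrt\rho\leq\tau_s$ then some polynomial $P$ of degree at most $s$ satisfies
\begin{equation}\label{eq:induction}
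\PP_x(\phi(x)\neq P(x))\leq2^{-s}\rho.
\end{equation}
When $s=0$, we have $\PP(\phi(w_0)\neq\phi(w_1))\leq\rho$, and a suitable constant will do.

Let $s\geq1$, and define $\rho(h)$ as in Lemma~\ref{lem:variance}, with $E$ the event that $\phi$ is not a polynomial of degree at most $s$ on $\langle w_0,\dots,w_k\rangle$. Put $\beta:=2^{-(k-1)/2}=\tau_{s-1}-\tau_s$. The standard deviation of $\rho(h)$ is at most $\beta\sqrt\rho$. By Chebyshev's inequality, at least three quarters of all $h\in W$ satisfy
\[
\rho(h)\leq\rho+2\beta\sqrt\rho\leq(\sqrt\rho+\beta)^2\leq\tau_{s-1}^2.
\]
Call such $h$ \emph{good}. If $\phi$ has degree at most $s$ on $\langle w_0,\dots,w_{k-1},w_0+h\rangle$, then $\partial_h\phi$ has degree at most $s-1$ on $\langle w_0,\dots,w_{k-1}\rangle$. By the inductive hypothesis, for good $h$ the map $\partial_h\phi$ agrees with a polynomial of degree at most $s-1$ outside a set of density at most $\eta:=2^{-(s-1)}/100$.

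Every $h\in W$ is a sum $a+b$ of two good elements, and $\partial_{a+b}\phi(x)=\partial_a\phi(x)+\partial_b\phi(x+a)$. So for every $h$ there is a polynomial $P_h$ of degree at most $s-1$ that agrees with $\partial_h\phi$ outside a set of density at most $2\eta$. For any $h,h'\in W$, the polynomial
\[
P_{h+h'}(x)-P_h(x)-P_{h'}(x+h)
\]
is nonzero on a set of density at most $6\eta<2^{-(s-1)}$. By Lemma~\ref{lem:distance}, it vanishes identically. Define $P(x):=-P_x(0)$. Then
\[
\partial_hP(x)=P_{x+h}(0)-P_x(0)=P_h(x),
\]
so $P$ has degree at most $s$. The map $\phi-P$ takes different values at two independent uniform points with probability at most $2\eta$. After adding a constant to $P$, we therefore have $\PP_x(\phi(x)\neq P(x))\leq2\eta\leq2^{-s-2}$. Lemma~\ref{lem:local} improves this to~\eqref{eq:induction}, which completes the induction.

It remains to replace $2^{-s}$ by $3\cdot2^{-k}$. Let $\delta$ be the left-hand side of~\eqref{eq:induction}, and let $X$ count the $\omega\in\{0,1\}^k$ such that $\phi\neq P$ at $x+\omega\cdot\mathbf h$. If $\phi$ has degree at most $s$ on $\langle w_0,\dots,w_k\rangle$, then so does $\phi-P$, and Lemma~\ref{lem:distance} shows that $X=0$ or $X\geq2^{k-s}$. By Markov's inequality, $\PP(X\geq2^{k-s})\leq2^s\delta\leq\rho$. Hence $\PP(X>0)\leq2\rho$, and~\eqref{eq:second} gives $2^k\delta\leq3\rho$.
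\end{proof}

\section{Finishing the proofs}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal F$ be the family of cosets contained in $A$ on which $\phi$ is a polynomial of degree at most $s$. This family is hereditary. Take $k$ and $W$ from Corollary~\ref{cor:hereditary}, and note that $k\geq s+20$.

Extend $\phi$ by zero outside $A$, and apply Lemma~\ref{lem:99} after translating $W$ to the origin. This gives a polynomial $P:W\to G'$ of degree at most $s$ that differs from $\phi$ on at most a $\frac3{200}2^{-k}$-proportion of $W$. The coset $\langle w_0,\dots,w_k\rangle$ meets $W\setminus A$ with probability at most $\frac1{200}$, so by~\eqref{eq:second} the density of $W\setminus A$ in $W$ is at most $\frac1{199}2^{-k}$. Together, the two exceptional sets have density less than $2^{-k}\leq2^{-s-\gamma m/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
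Put $T:=s+m$ and $t:=\log(1/\varepsilon)$, and let $\bx$ be uniform on the tuples in the hypothesis. Define
\[
\Phi(y_0,\dots,y_{s+1}):=\re\Delta_{y_1-y_0}\cdots\Delta_{y_{s+1}-y_0}f(y_0).
\]
Let $N:=|G|$ and $h_i:=x_i-x_0$. Independently of $\bx$, choose a uniform vector $b\in(\Z/N\Z)^T$ and an independent uniform $(s+1)\times T$ matrix $M$ over $\Z/N\Z$, with rows $M_1,\dots,M_{s+1}$. Given $\bx$, the points $y_0:=x_0+b\cdot\mathbf h$ and $y_i:=y_0+M_i\cdot\mathbf h$ are independent and uniform in $\langle\bx\rangle$. Hence $\E\Phi(y_0,\dots,y_{s+1})\geq\alpha$.

The probability that $M$ fails to have full rank modulo some prime dividing $N$ is at most
\[
\sum_p\sum_{i=0}^sp^{i-T}\ll2^{-m}.
\]
If it has full rank modulo all these primes, then, since $T>s+1$, it forms the first $s+1$ rows of a matrix in $\SL_T(\Z/N\Z)$. Such a matrix lifts to $\SL_T(\Z)$. So for these $M$, and for every $b$, the tuple $(y_0,\dots,y_{s+1})$ has the same law as $(x_0,\dots,x_{s+1})$. It follows that $\E\Phi(x_0,\dots,x_{s+1})\geq\alpha-O(2^{-m})$.

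Apply Theorem~\ref{thm:definetti} with $A=G$, $k=s+1$, and $\ell=\lfloor m/3\rfloor$, so that $D\ll t/m$ and $I\ll t/m^2$. By part (1) and~\eqref{eq:hell},
\[
\E\|f\|_{U^{s+1}(W)}^{2^{s+1}}\geq\alpha-O(2^{-m})-O(\sqrt t/m)\geq\tfrac78\alpha
\]
when $C$ is large enough. By part (2), with $\lambda=8/\alpha$ and $\theta=\frac12$, the cosets with $|W|<\frac14\varepsilon^{C/(\alpha m)}|G|$ contribute at most $\alpha/4$ to this expectation. One of the remaining cosets satisfies the conclusion.
\end{proof}

We end with the two examples that show the sharpness of Theorem~\ref{thm:main}.

For the exponent, let $A=G=\F_2^{s+r}$ and $G'=\F_2^G$, and let $\phi(x)$ be the basis vector indexed by $x$. Every map to $G'$ from an affine subspace of dimension at most $s$ has degree at most $s$. Once $h_1,\dots,h_s$ are chosen, the remaining $m$ directions lie in a given $s$-dimensional subspace containing them with probability $2^{-rm}$. So the hypothesis on $\phi$ holds with $\varepsilon=2^{-rm}$, and this is admissible for $r\leq c\gamma^3m$. On an affine subspace of dimension $s+1$, however, the values of $\phi$ have nonzero sum, while those of a polynomial of degree at most $s$ sum to zero. On any coset of dimension greater than $s$, the map $\phi$ therefore differs from each such polynomial on at least a $2^{-s-1}$-proportion of points. The coset in the conclusion must then have $|W|\leq2^s=\varepsilon^{1/m}|A|$.

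For the range of $\varepsilon$, let $A\subset\F_2^{2n}$ be the zero set of $Q(z)=z_1z_2+\dots+z_{2n-1}z_{2n}$, let $\phi=0$, and write $T=s+m$. The inclusion $\langle\bx\rangle\subset A$ holds when the $1+T+\binom T2$ multilinear coefficients of $\omega\mapsto Q(x+\omega\cdot\mathbf h)$ vanish. These are equations of degree at most $2$ in $(x,\mathbf h)$ with a common zero. By Warning's second theorem, they hold for at least a $2^{-(T^2+T+2)}$-proportion of all tuples. When $s\leq m$, the hypothesis on $\phi$ thus holds with $\varepsilon=\exp(-O(m^2))$. On the other hand, every Fourier coefficient of $(-1)^Q$ has modulus $2^{-n}$, so $A$ has density at most $\frac12+2^{r-n}$ in each coset of codimension $r$. The conclusion of the theorem fails once $n$ is large. Any extension to substantially smaller $\varepsilon$ must therefore involve quadratic level sets, as in~\cite{Peluse}.

\end{document}
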